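\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\badw}{\mathbf{Bad}(\mathbf{w})}
\newcommand{\cE}{\mathcal{E}}
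\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[An elementary proof that $\badw$ is HAW]{An elementary proof that $\badw$ is\\ hyperplane absolute winning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beresnevich, Nesharim and Yang proved that the weighted badly approximable vectors in $\R^d$ form a hyperplane absolute winning set, for every dimension and every weight. We give a short self-contained proof of their theorem, with an explicit strategy in the hyperplane absolute game itself. The arithmetic consists of two applications of the pigeonhole principle and the fact that an integer of modulus less than one is zero. No homogeneous dynamics, fractal measures or auxiliary games are needed. An appendix obtains Wu's extension of the theorem to matrices by the same method.
\end{abstract}

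\maketitle

\section{Introduction}\label{sec:intro}

By Dirichlet's theorem, every point of $\R^d$ has rational approximations $\bp/q$, with $q$ arbitrarily large, whose error in each coordinate is at most $q^{-1-1/d}$. A point is badly approximable if this rate can be improved by no more than a constant factor. We are concerned with the version of this notion in which different coordinates are approximated at different rates.

Write $\cW_d$ for the set of \emph{weights}, that is, of vectors $\bw\in\R^d$ with nonnegative entries summing to $1$, and write $\|\cdot\|$ for the distance to the nearest integer. For $\bw\in\cW_d$ the set of \emph{$\bw$-badly approximable vectors} is
\[
\badw=\Big\{\bx\in\R^d:\ \inf_{q\in\N}\ \max_{1\le i\le d}\ q^{w_i}\|qx_i\|>0\Big\}.
\]

A counterexample to Littlewood's conjecture would lie in $\badw$ for all $\bw\in\cW_2$, and this led Schmidt to ask whether two of these sets must meet. Badziahin, Pollington and Velani \cite{BPV} showed that they do. Higher dimensions were treated by Beresnevich \cite{Ber} and Yang \cite{Yang}. Intersection results of this kind follow at once when the sets involved are winning for Schmidt's game \cite{Sch} with a common parameter, which explains the interest of the following question from \cite{Kl}.

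\begin{problem*}[Kleinbock, 1998]
Are all the sets $\badw$ winning for Schmidt's game?
\end{problem*}

For equal weights the answer goes back to Schmidt. Broderick, Fishman, Kleinbock, Reich and Weiss \cite{BFKRW} proved in that case the stronger property of being \emph{hyperplane absolute winning} (HAW), which is recalled in Section~\ref{sec:games}. An \cite{An} solved the problem for $d=2$, and Nesharim and Simmons \cite{NS} strengthened his result to HAW. Guan and Yu \cite{GY} dealt with the weights $w_1=\dots=w_{d-1}\ge w_d$. The complete answer is the following theorem, and our purpose is to give it an elementary proof.

\begin{thm}[Beresnevich, Nesharim and Yang \cite{BNY}]\label{thm:main}
Let $d\in\N$ and $\bw\in\cW_d$. Then $\badw$ is HAW.
\end{thm}

HAW sets are $\alpha$-winning for all $0<\alpha<1/2$, and their class is closed under countable intersections and $C^1$ diffeomorphisms \cite[\S2]{BFKRW}. So, as in \cite{BNY}, the theorem has the following consequence.

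\begin{cor}
If $\bw_k\in\cW_d$ and $f_k$ is a $C^1$ diffeomorphism of $\R^d$ for each $k\in\N$, then $\bigcap_k f_k(\bad(\bw_k))$ is HAW, and hence winning.
\end{cor}

The proof in \cite{BNY} has three layers. Borel determinacy reduces the theorem to finding a point of $\badw$ in the support of any Ahlfors regular absolutely decaying measure. That point is produced by the Cantor potential game of \cite{BHNS}. The moves in this game are controlled by the quantitative nondivergence estimate of \cite{KLW}, whose hypothesis is checked in exterior powers for two diagonal actions on the space of lattices. Wu has recently extended the theorem to matrices \cite{Wu1} and to bounded orbits on homogeneous spaces \cite{Wu2}, and Datta and Shao \cite{DS} have extended it to manifolds. These papers keep all three layers. The proof below uses none of them.

We attach to each $\bx\notin\badw$ a nearby rational hyperplane $\ba\cdot\bz=b$ and a nearby rational point $\bp/q$, and we sort the points $\bx$ into classes according to the sizes of these data. If two points of one class are much closer together than $1/(q|\ba|)$, then the rational point of each lies on the hyperplane of the other. This lets the player Alice remove the whole class in one move. The difficulty is that $\ba$ can be shorter than expected by an arbitrarily large factor, so that unboundedly many classes compete for her moves at a given scale. The new step is to choose the rational point \emph{after} the hyperplane. We construct $\ba$ from the first good approximation to $\bx$, and then replace that approximation by one adapted to $\ba$. As a result, the shorter $\ba$ is, the longer is the range of scales in which the class can be removed, and Alice has time for all the classes.

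The closest earlier arguments are those of An \cite{An} and Guan and Yu \cite{GY}, which build on \cite{BPV}. From them we take the hyperplane through a rational point, the height $q|\ba|$, and the use of integrality to force a point onto a hyperplane. Passing from a point to a hyperplane and back is the mechanism of the classical transference theorems of Khintchine and Mahler. The truncated box \eqref{eq:box} and the minimality of $Q$ in Lemma~\ref{lem:key} were suggested by the second diagonal action and the appeal to earlier times in \cite{BNY}. Proposition~\ref{prop:game} does the job for which \cite{NS,GY} use the hyperplane potential game of \cite{FSU}. Its priority rule is familiar from rate-monotonic scheduling \cite{LL}.

\subsection*{Organisation of this paper}
Section~\ref{sec:games} gives a criterion for a set to be HAW. Section~\ref{sec:rational} defines the classes and shows that each can be removed in one move. Section~\ref{sec:proof} shows that they cover the complement of $\badw$, and deduces Theorem~\ref{thm:main}. The appendix treats matrices and is not needed for Theorem~\ref{thm:main}.

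\subsection*{Notation and conventions}
Balls are closed, and balls and distances are Euclidean. Hyperplanes are affine, and $B(H,r)$ is the set of points at distance at most $r$ from $H$. For a vector $\ba$ we put $|\ba|=\max_i|a_i|$. Finally, $\N=\{1,2,\dots\}$.

\section{Schmidt games and removable sets}\label{sec:games}

\begin{defn}[{\cite[\S2]{BFKRW}}]
In the \emph{hyperplane absolute game} on $\R^d$, Bob first picks $0<\beta<1/3$ and a ball $B_0$ of radius $r_0>0$. At turn $k=0,1,2,\dots$, given the ball $B_k$ of radius $r_k$, Alice picks a hyperplane $H_k$ and a number $0<\varepsilon_k\le\beta$. Bob answers with a ball $B_{k+1}\subseteq B_k\setminus B(H_k,\varepsilon_kr_k)$ of radius $r_{k+1}\ge\beta r_k$. A set $S\subseteq\R^d$ is \emph{HAW} if Alice can always force $\bigcap_kB_k$ to meet $S$.
\end{defn}

\begin{defn}
Fix $0<\beta<1/3$ and let $I\subseteq(0,\infty)$ be an interval. A set $E\subseteq\R^d$ is \emph{removable in $I$} if for every ball $B$ of radius $r\in I$ there is a hyperplane $H$ with $E\cap B\subseteq B(H,\beta r)$.
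\end{defn}

Thus, at any turn with $r_k\in I$, Alice can \emph{remove} $E$, that is, force $B_{k+1}\cap E=\varnothing$. Given $R_0>1$, put
\[
\cR=\{R_0,R_0^2,R_0^4,R_0^8,\dots\}\qquad\text{and}\qquad I(R,n)=(R^{-n-1},R^{-n}]\quad(R\in\cR,\ n\in\N).
\]

\begin{prop}\label{prop:game}
Let $S\subseteq\R^d$. Suppose that for each $0<\beta<1/3$ there is $N\in\N$ such that the following holds for all sufficiently large $R_0$. There are families $\cE(R,n)$, indexed by $R\in\cR$ and $n\in\N$, such that
\begin{enumerate}
\item[(i)] $\cE(R,n)$ consists of at most $N$ sets, each removable in $I(R,n)$;
\item[(ii)] every point outside $S$ lies in a member of one of these families.
\end{enumerate}
Then $S$ is HAW.
\end{prop}

\begin{proof}
After Bob's first move, Alice fixes a sufficiently large $R_0\ge\max\{\beta^{-2N},1/r_0\}$. At turn $k$ she considers the triples $(R,n,E)$ with
\[
r_k\in I(R,n),\qquad E\in\cE(R,n),\qquad E\cap B_k\ne\varnothing.
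\]
She chooses one with the least $R$ and removes $E$. If there is no such triple she plays arbitrarily. No triple is chosen twice, since a removed set misses all later balls.

Suppose first that $r_k\to0$, and that the point of $\bigcap_kB_k$ is not in $S$. Then it lies in some $E\in\cE(R,n)$, where $R=R_0^{2^j}$, say. Since $r_{k+1}\ge\beta r_k$, every interval $(\beta\rho,\rho]$ with $0<\rho\le r_0$ contains some $r_k$. As $R\ge\beta^{-2^{j+1}N}$ and $R^{-n}\le r_0$, there are therefore at least $2^{j+1}N$ turns with $r_k\in I(R,n)$. At each of them the triple $(R,n,E)$ is available, so Alice chooses a triple $(R',n',E')$ with $R'\le R$ and $r_k\in I(R',n')$.

The map $r\mapsto-\log_{R_0}r$ takes $I(R,n)$ to the dyadic interval $[2^jn,2^j(n+1))$. It takes $I(R',n')$ to a dyadic interval of length between $1$ and $2^j$ which meets the former, and so is contained in it. There are $2^{j+1}-1$ such intervals. Hence at most $(2^{j+1}-1)N$ triples can be chosen at these turns, a contradiction. So Alice wins whenever $r_k\to0$.

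Bob may start from any ball and, as $\beta<1/3$, he can always take $r_{k+1}=\beta r_k$. What we have proved thus shows that $S$ is dense. If $r_k\not\to0$, then $\bigcap_kB_k$ is a ball of positive radius, and so it meets $S$ in this case too.
\end{proof}

\section{Rational points and rational hyperplanes}\label{sec:rational}

After permuting the coordinates we have $w_1\ge\dots\ge w_d$. We assume for now that $w_d>0$, and return to zero weights at the end of the proof. For $R>1$ and integers $t,u,v\ge0$ put
\begin{equation}\label{eq:box}
A_i=\min\{R^{w_it},R^{v+1}\}\qquad(1\le i\le d).
\end{equation}
Let $E(R;t,u,v)$ be the set of $\bx\in\R^d$ for which there exist $q\in\N$ and $\ba\in\Z^d$ such that, for all $i$,
\begin{gather}
R^u\le q<R^{u+1},\qquad \|qx_i\|\le R^{-5}A_i^{-1},\label{eq:point}\\
|\ba|\ge R^v,\qquad |a_i|\le A_i,\qquad \|\ba\cdot\bx\|\le R^{-5-u}.\label{eq:plane}
\end{gather}
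These sets are the classes mentioned in the introduction.

\begin{lem}\label{lem:removable}
If $R\ge d/\beta$ and $n=u+v+3$, then $E=E(R;t,u,v)$ is removable in $I(R,n)$.
\end{lem}

\begin{proof}
Let $B$ be a ball of radius $r\in I(R,n)$ that meets $E$. Fix $\by\in E\cap B$, let $\ba$ satisfy \eqref{eq:plane} for $\by$, and let $b$ be an integer nearest to $\ba\cdot\by$. We show that the hyperplane $H=\{\bz:\ba\cdot\bz=b\}$ has the required property.

Take any $\bx\in E\cap B$, let $q$ satisfy \eqref{eq:point} for $\bx$, and let $\bp\in\Z^d$ be nearest to $q\bx$. Then
\[
\ba\cdot\bp-qb=\ba\cdot(\bp-q\bx)+q\,\ba\cdot(\bx-\by)+q(\ba\cdot\by-b).
\]
The three terms on the right have moduli at most
\[
dR^{-5},\qquad R^{u+1}\cdot dR^{v+1}\cdot2R^{-n}=2d/R,\qquad R^{-4}
\]
respectively. Since $R>3d$, these add up to less than $1$. The left side is an integer, so $\ba\cdot\bp=qb$. Consequently
\[
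\dist(\bx,H)\le\frac{|\ba\cdot\bx-b|}{|\ba|}=\frac{|\ba\cdot(q\bx-\bp)|}{q|\ba|}\le\frac{dR^{-5}}{R^{u+v}}=\frac dR\,R^{-n-1}\le\beta r.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $D=6d+8$ and $C=\lceil 2D/w_d\rceil+2$. Call a triple of nonnegative integers $(t,u,v)$ \emph{admissible} if
\[
|u-t|\le C\qquad\text{and}\qquad|v-w_1t|\le C.
\]
The key lemma says that admissible triples suffice, provided that $R$ may depend on the point.

\begin{lem}\label{lem:key}
Let $R_0\ge2d$. Every $\bx\notin\badw$ lies in $E(R;t,u,v)$ for some $R\in\cR$ and some admissible $(t,u,v)$.
\end{lem}

\begin{proof}
Put $c=R_0^{-D}$. Since $\bx\notin\badw$, there is $Q\in\N$ with
\begin{equation}\label{eq:Q}
Q^{w_i}\|Qx_i\|\le c\qquad(1\le i\le d).
\end{equation}
Take the \emph{least} such $Q$, and let $\bP\in\Z^d$ be nearest to $Q\bx$.

\smallskip
\emph{The hyperplane.} The box $\prod_i[0,Q^{w_i}]$ contains more than $Q$ integer vectors, so two of them have the same scalar product with $\bP$ modulo $Q$. Their difference $\ba\ne\mathbf 0$ satisfies
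\begin{equation}\label{eq:a}
|a_i|\le Q^{w_i}\quad(1\le i\le d),\qquad \|\ba\cdot\bx\|\le|\ba\cdot(\bx-\bP/Q)|\le dc/Q.
\end{equation}

\smallskip
\emph{The parameters.} Define $M$ by
\[
|\ba|=\frac{Q^{w_1}}{cM}.
\]
Then $M\ge1/c=R_0^D$, so there is $R\in\cR$ with
\[
R^D\le M<R^{2D}.
\]
Put $t=\lceil\log_RQ\rceil$ and $v=\lfloor\log_R|\ba|\rfloor$, and define $A_i$ by \eqref{eq:box}. As $A_i\ge\min\{Q^{w_i},|\ba|\}$ and $cM\ge1$, we have
\begin{equation}\label{eq:lower}
A_i\ge|a_i|\qquad\text{and}\qquad A_i\ge\frac{Q^{w_i}}{cM}.
\end{equation}
On the other hand, $A_1\le R|\ba|$ and $A_i\le(RQ)^{w_i}$ for $i\ge2$, whence
\begin{equation}\label{eq:upper}
A_1\cdots A_d\le R^2|\ba|\,Q^{1-w_1}=\frac{R^2Q}{cM}\le\frac{R^{2-D}Q}{c}.
\end{equation}

\smallskip
\emph{The new rational point.} Cut $[0,1)^d$ into $L=\prod_i\lceil R^5A_i\rceil$ boxes by dividing the $i$th side into $\lceil R^5A_i\rceil$ equal parts. Two of the points $\mathbf 0,\bx,2\bx,\dots,L\bx$ lie in the same box modulo $\Z^d$. This gives $q\in\N$ with $\|qx_i\|\le R^{-5}A_i^{-1}$ for all $i$ and, by \eqref{eq:upper},
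\begin{equation}\label{eq:q}
q\le L\le R^{6d}A_1\cdots A_d\le R^{-6}Q/c.
\end{equation}
Put $u=\lfloor\log_Rq\rfloor$. By \eqref{eq:a} and \eqref{eq:q},
\[
\|\ba\cdot\bx\|\le dR^{-6}/q\le R^{-5-u}.
\]
Thus \eqref{eq:point} and \eqref{eq:plane} hold, and $\bx\in E(R;t,u,v)$.

\smallskip
\emph{Admissibility.} By \eqref{eq:lower},
\[
q^{w_i}\|qx_i\|\le q^{w_i}A_i^{-1}\le cM(q/Q)^{w_i}\qquad(1\le i\le d).
\]
If $q/Q\le M^{-1/w_d}$, then $q$ would be a solution of \eqref{eq:Q} smaller than $Q$. Hence $q/Q>M^{-1/w_d}$. Together with \eqref{eq:q}, the definition of $M$ and the inequalities $1<1/c\le M<R^{2D}$, this gives
\[
R^{-2D/w_d}\le\frac qQ\le R^{2D}\qquad\text{and}\qquad R^{-2D}\le\frac{|\ba|}{Q^{w_1}}\le1.
\]
Take logarithms to the base $R$. Since $t,u,v$ differ by less than $1$ from the logarithms of $Q,q,|\ba|$, the triple $(t,u,v)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
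We apply Proposition~\ref{prop:game} to $S=\badw$. Suppose first that $w_d>0$. Given $\beta$ and $R_0\ge d/\beta$, let
\[
\cE(R,n)=\big\{E(R;t,u,v):\ (t,u,v)\text{ is admissible and }u+v+3=n\big\}.
\]
The triples occurring here satisfy $|(1+w_1)t-(n-3)|\le2C$. So there are at most $4C+1$ values of $t$, each allows at most $2C+1$ values of $u$, and these determine $v$. By Lemma~\ref{lem:removable}, condition (i) holds with $N=(4C+1)(2C+1)$, which does not depend on $R_0$. Condition (ii) is Lemma~\ref{lem:key}.

Now suppose that $w_e>0=w_{e+1}=\dots=w_d$. If $\bx\notin\badw$, then $(x_1,\dots,x_e)\notin\bad(w_1,\dots,w_e)$. Take the families just constructed for the weight $(w_1,\dots,w_e)$, and replace each member $E\subseteq\R^e$ by $E\times\R^{d-e}$. This preserves removability, because a ball in $\R^d$ projects onto a ball of the same radius in $\R^e$. So (i) and (ii) hold again.
\end{proof}

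\begin{rem}
The proof is effective. Lemma~\ref{lem:key} uses only that \eqref{eq:Q} has a solution for the single value $c=R_0^{-D}$. So if $w_d>0$ and $r_k\to0$, the outcome $\bx$ of the game satisfies $\max_iq^{w_i}\|qx_i\|>R_0^{-D}$ for all $q\in\N$, where Alice may take $R_0=\max\{\beta^{-2N},d/\beta,1/r_0\}$.
\end{rem}

\appendix

\section{Badly approximable matrices}

Let $\bw\in\cW_d$ and $\bs\in\cW_m$ have positive entries, the largest being $w_1$ and $s_1$. A real $d\times m$ matrix $X$ belongs to $\bad(\bw;\bs)$ if
\[
\inf_{\bq\in\Z^m\setminus\{\mathbf 0\}}\ \max_i\|(X\bq)_i\|^{1/w_i}\cdot\max_j|q_j|^{1/s_j}>0.
\]

\begin{thm}[Wu \cite{Wu1}]
The set $\bad(\bw;\bs)$ is HAW in $\R^{d\times m}$.
\end{thm}

\begin{proof}
We use Proposition~\ref{prop:game} again. Fix $\beta$, let $R_0$ be large, and let $D\ge7(d+m)$ now be a power of $2$. Partition the unit sphere of $\R^m$ into finitely many pieces $\Theta$ of diameter at most $\beta/4$. A hat denotes the Euclidean unit vector in the direction of a given vector.

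\smallskip
\emph{The classes.} For $R\in\cR$ and integers $t,u,v\ge0$ put
\[
A_i=R^{w_it-7},\qquad Q_j=\min\{R^{s_jt+1},R^{s_1t-D}\}.
\]
Let $E(R;t,u,v,\Theta)$ be the set of $X$ for which there are nonzero $\bq\in\Z^m$ and $\ba\in\Z^d$ with $\lfloor\log_R|\bq|\rfloor=u$, $\lfloor\log_R|\ba|\rfloor=v$, $\hat\bq\in\Theta$ and, for all $i$ and $j$,
\begin{align}
|q_j|&\le Q_j,& \|(X\bq)_i\|&\le R^{-5}A_i^{-1},\label{eq:mq}\\
|a_i|&\le A_i,& \|(X^{\top}\ba)_j\|&\le R^{-5}Q_j^{-1}.\label{eq:ma}
\end{align}
Put into $\cE(R,n)$ those sets for which $u+v+3=n$ and
\begin{equation}\label{eq:madm}
|u-s_1t|\le D^2+2,\qquad|v-w_1t|\le D^2+2.
\end{equation}
Carry out the same construction for $m\times d$ matrices, with $\bw$ and $\bs$ interchanged, and add the transposes of the resulting sets to $\cE(R,n)$. The size of $\cE(R,n)$ is bounded independently of $R_0$, $R$ and $n$. As transposition is an isometry, it is enough to check removability for sets of the first kind.

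\smallskip
\emph{Removability.} Let $B$ be a ball of radius $r\in I(R,n)$ meeting $E=E(R;t,u,v,\Theta)$. Fix $Y\in E\cap B$, with vectors $\bq',\ba'$, and take any $X\in E\cap B$, with vectors $\bq,\ba$. Let $\bp$ and $\bb$ be integer vectors nearest to $X\bq$ and $Y^\top\ba'$. Then
\[
\ba'\cdot\bp-\bb\cdot\bq=\ba'\cdot(\bp-X\bq)+\ba'\cdot(X-Y)\bq+(Y^\top\ba'-\bb)\cdot\bq.
\]
The outer terms on the right contribute at most $(d+m)R^{-5}$ in modulus, and the middle term at most $2dm/R$. So the integer on the left vanishes, and the middle term is in fact at most $(d+m)R^{-5}$ in modulus. Therefore
\[
|\hat\ba'\cdot(X-Y)\hat\bq'|\le|\hat\ba'\cdot(X-Y)\hat\bq|+2r\cdot\frac\beta4\le(d+m)R^{-n-2}+\frac{\beta r}2\le\beta r.
\]
The left side is the distance from $X$ to the hyperplane through $Y$ with unit normal $\hat\ba'(\hat\bq')^\top$. This proves (i).

\smallskip
\emph{Covering.} Let $X\notin\bad(\bw;\bs)$. Then there are $T\ge1$ and a nonzero $\bq\in\Z^m$ with $|q_j|\le R_0^{-D}T^{s_j}$ and $\|(X\bq)_i\|\le T^{-w_i}$ for all $i,j$. Keep $T$ fixed, and for $R\in\cR$ consider the two systems
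\begin{align}
0<|\bq|&\le R^{-D}T^{s_1},&|q_j|&\le RT^{s_j},&\|(X\bq)_i\|&\le RT^{-w_i},\label{eq:sys1}\\
0<|\ba|&\le R^{-D}T^{w_1},&|a_i|&\le RT^{w_i},&\|(X^\top\ba)_j\|&\le RT^{-s_j}.\label{eq:sys2}
\end{align}
The first has an integer solution for $R=R_0$, and neither has one when $R^D>T$. Let $R\in\cR$ be the largest value for which at least one of them has an integer solution. Transposition interchanges the two systems and the two kinds of sets, so we may assume that \eqref{eq:sys1} has a solution $\bq$.

Put $t=\lceil\log_RT\rceil$. Then $\bq$ satisfies \eqref{eq:mq}, and $Q_j\ge1$ for all $j$. Hence
\[
\prod_j\lceil R^5Q_j\rceil\le R^{6m}\prod_jQ_j\le R^{t+7m-D}\le R^{t-7d}=\prod_iA_i.
\]
The box $\prod_i[0,A_i]$ contains more than $\prod_iA_i$ integer vectors. The pigeonhole principle, applied to their images under $X^\top$ modulo $\Z^m$, gives a nonzero $\ba\in\Z^d$ satisfying \eqref{eq:ma}. In particular, $|a_i|\le T^{w_i}$ and $\|(X^\top\ba)_j\|\le R^DT^{-s_j}$.

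Thus $\bq$ and $\ba$ satisfy the last two conditions of \eqref{eq:sys1} and \eqref{eq:sys2} with $R^D\in\cR$ in place of $R$. By the maximality of $R$, both then violate the first condition. So
\[
R^{-D^2}T^{s_1}<|\bq|\le T^{s_1},\qquad R^{-D^2}T^{w_1}<|\ba|\le T^{w_1},
\]
and $u=\lfloor\log_R|\bq|\rfloor$ and $v=\lfloor\log_R|\ba|\rfloor$ satisfy \eqref{eq:madm}. If $\Theta$ is the piece containing $\hat\bq$, then $X\in E(R;t,u,v,\Theta)\in\cE(R,u+v+3)$. This proves (ii).
\end{proof}

\end{document}
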